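\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

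\title[Conjugacy rigidity for the cubic wave equation]{Conjugacy rigidity for the cubic wave equation on compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow of $\pa_t^2u-\Delta_gu+mu+u^3=0$, $m\geq0$, on a compact Riemannian manifold $(M,g)$, with the Neumann condition if there is a boundary. We prove that two such flows are $\cC^1$ conjugate near the zero solution only if the manifolds are isometric. Thus the cubic term distinguishes all isospectral manifolds, whose linear flows are conjugate. The proof uses resonant interactions of Floquet solutions along spatially homogeneous oscillations, followed by a reconstruction of the metric from high frequency triple products of eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d\geq1$. We assume that $g$ is smooth, and that $M$ is either closed or the closure of a Lipschitz domain in a closed manifold; this includes bounded Lipschitz domains in $\R^d$. Denote by $\Delta$ the Laplacian, with the Neumann boundary condition if $\pa M\neq\emptyset$. For a constant $m\geq0$, the cubic wave equation
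\begin{equation}\label{EqMain}
  \pa_t^2u-\Delta u+mu+u^3=0\quad\text{on }\R\times M
\end{equation}
defines a local flow on the space $\cH=H^k(M)\times H^{k-1}(M)$ of real-valued pairs $U=(u,u_t)$. Here $k\geq1$ is a fixed integer, and we require that
\begin{equation}\label{EqReg}
  k=1,\ d\leq3,\qquad\text{or}\qquad k>d/2,\ \pa M=\emptyset.
\end{equation}
In both cases, products of two or three elements of $H^k$ lie in $H^{k-1}$. Picard iteration therefore gives local well-posedness, with smooth dependence on the data at each fixed time, and the energy is conserved.

Let $(\wt M,\wt g)$ and $\wt m$ be a second manifold and mass; the associated objects will carry a tilde. A \emph{$\cC^1$ conjugacy near zero} is a $\cC^1$ diffeomorphism
\[
  \Phi\colon\cU\to\wt\cU
\]
between open neighborhoods of $0$ in $\cH$ and $\wt\cH$ such that a curve $U(t)$ in $\cU$ is a solution on $M$ if and only if $\Phi(U(t))$ is a solution on $\wt M$. The map $\Phi$ may be nonlinear and nonlocal, and it need not preserve the energy or the symplectic form. Our inverse problem is to determine $(M,g)$ from the conjugacy class of the flow.

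Without the cubic term, the conjugacy class records exactly the frequencies of vibration. The problem is then the one of Kac \cite{Kac}, and uniqueness fails by the examples of Milnor \cite{Milnor}, Sunada \cite{Sunada}, and Gordon, Webb and Wolpert \cite{GWW}. The same question for geodesic flows is called the conjugacy rigidity problem \cite[Problem~3.2]{Zelditch}; it has counterexamples as well \cite{CrokeKleiner}.

The idea that nonlinear mode interactions should make the geometry audible was put forward by Kempf \cite{Kempf}. A closed manifold is determined by its eigenvalues together with the integrals of all triple products of eigenfunctions; see \cite{Connes,SchildkrautSpeciel}. Recently, Chen and Wang \cite{ChenWang} reconstructed a Euclidean domain from its Dirichlet eigenvalues and the integrals of all $n$-fold products of eigenfunctions, for any one $n\geq3$. Related theorems concern order isomorphisms which intertwine heat semigroups \cite{Arendt,ABE}. All of these results start from a \emph{linear} identification of the two function spaces. For~\eqref{EqMain}, equality of the eigenvalues and of the fourfold products means that there is a conjugacy induced by an orthogonal map. These products are, however, not a priori invariants of the dynamics, since any nonresonant term of the equation can be altered by a change of variables. For finite granular chains, isospectral systems were compared in the nonlinear regime in \cite{Chains}. To our knowledge, no rigidity theorem for nonlinear conjugacies of wave flows has been available.

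The use of wave interactions to solve inverse problems goes back to \cite{KLU}, and linearization about nonzero solutions appears in \cite{SUW}. In those works one has a source-to-solution map or a scattering operator. We have no such map, and we rely instead on Poincar\'e's principle that resonant terms survive changes of variables. The resonances are created by varying the amplitude of a spatially homogeneous solution. The linearization about this solution separates into Lam\'e equations (cf.\ \cite{GKLS}), and we detect the resonant terms by a residue computation, as in the study of higher variational equations \cite{MRS}.

We first record the natural obstruction to uniqueness, along with the fact that not every nonlinearity helps.

\begin{lemma}\label{LemmaIso}
Let $m=\wt m$. If $M$ and $\wt M$ are isometric, the flows of~\eqref{EqMain} are conjugate. If they are only isospectral, the flows are conjugate after $u^3$ is deleted or replaced by $\|u\|_{L^2}^2u$.
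\end{lemma}
\begin{proof}
In the first case, pull back by the isometry. In the second case, matching two orthonormal eigenbases gives an orthogonal map $O\colon L^2(M)\to L^2(\wt M)$ which intertwines the Laplacians, and $O\oplus O$ is a conjugacy.
\end{proof}

For the equation~\eqref{EqMain} itself, isometry is the only obstruction:

\begin{theorem}\label{ThmI}
Let $(M,g)$ and $(\wt M,\wt g)$ be as above, both satisfying~\eqref{EqReg} with the same $k$, and let $m,\wt m\geq0$. If the flows of~\eqref{EqMain} admit a $\cC^1$ conjugacy near zero, then $m=\wt m$ and $(M,g)$ is isometric to $(\wt M,\wt g)$. In particular, two bounded Lipschitz domains in $\R^2$ or $\R^3$ with conjugate Neumann flows are congruent.
\end{theorem}

\begin{remark}
Nothing is assumed about multiplicities, arithmetic properties of the spectrum, or geodesics. The theorem applies, for instance, to Milnor's tori, to all nonisometric Sunada pairs, and to the Neumann isospectral drums of \cite{GWW}. Our proof needs the constant functions to satisfy the boundary condition, and so it does not cover the Dirichlet problem. We also do not know whether a merely continuous conjugacy suffices.
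\end{remark}

The proof occupies the remaining three sections. In Section~\ref{SHom}, we show that a conjugacy preserves the spatially homogeneous solutions. In Section~\ref{STriple}, we let waves interact along these solutions, and obtain an operator which approximately preserves most triple products of high frequency eigenfunctions. In Section~\ref{SRec}, we use heat and wave kernels to turn this operator into an isometry.

\section{Determination of the homogeneous solutions}\label{SHom}

In this section, we study $\Phi$ on the plane $\Pi\cong\R^2$ of spatially constant data, which we regard as a subspace of both $\cH$ and $\wt\cH$. Let $P_0$ be the spatial mean, $P_\perp=1-P_0$, and $\cH_\perp=P_\perp\cH$. Writing $u=p+w$ with $p=P_0u$, we split~\eqref{EqMain} into
\begin{align}
  p''+mp+p^3&=-P_0(3pw^2+w^3),\label{EqMean}\\
  w_{tt}-\Delta w+(m+3p^2)w&=N:=-P_\perp(3pw^2+w^3).\label{EqPerp}
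\end{align}
For $a>0$, let $q_a$ solve $q''+mq+q^3=0$ with $q(0)=a$, $q'(0)=0$, and put $X_a=(q_a,q_a')\in\Pi$. The energy and the minimal period of $q_a$ are
\begin{equation}\label{EqPeriod}
  E=\frac{ma^2}2+\frac{a^4}4,\qquad
  T(a)=4\int_0^{\pi/2}\Bigl(m+\frac{a^2}2(1+\sin^2\vartheta)\Bigr)^{-1/2}\dd\vartheta.
\end{equation}
Note that $T'(a)<0$ and $q_a(t+T(a)/2)=-q_a(t)$.

\begin{prop}\label{PropHom}
We have $m=\wt m$. Moreover, there exist $a_*>0$ and $s\in\cC^1((0,a_*))$ such that
\[
  \Phi(X_a(t))=X_a(t+s(a)),\qquad 0<a<a_*,\ t\in\R.
\]
\end{prop}
\begin{proof}
A stationary solution satisfies $\int|\nabla u|^2+mu^2+u^4=0$, and hence vanishes. Therefore $\Phi(0)=0$, and $L_0=D\Phi(0)$ intertwines the linear flows. It then also intertwines the squares of their generators, which act on each component as $\Delta-m$ and $\wt\Delta-\wt m$. Comparing the largest eigenvalues and their eigenspaces, we get $m=\wt m$ and $L_0\Pi=\Pi$.

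For small $a$, write $\Phi(X_a(t))=(p+w,p'+w_t)$ as above. This is a $T(a)$-periodic solution on $\wt M$, and a $\cC^1$ function of $(a,t)$ with values in $\wt\cH$. We shall show that $w=0$. A dot will denote $\pa_a$ at fixed $t$, and $\|\cdot\|$, $(\cdot,\cdot)$ will refer to $L^2$. For $|t|\leq2T(a)$ we have $X_a=O(a)$ and $\dot X_a=O(1)$ as $a\to0$; when $m=0$, this follows from $q_a(t)=aq_1(at)$. Since $L_0\Pi=\Pi$ and $D\Phi$ is continuous, we obtain, uniformly for these $t$,
\begin{equation}\label{EqSmall}
  p=O(a),\qquad\dot p=O(1),\qquad\|w\|_{H^k}=o(a),\qquad\|\dot w\|_{H^k}=o(1).
\end{equation}
Put $e(t)=\|w_t\|^2+\|\nabla w\|^2+m\|w\|^2$, and let $e_*=e(t_0)$, $t_0\in[0,T]$, be its maximum. The Poincar\'e inequality gives $\|w\|_{H^1}^2\leq Ce_*$.

Consider $\cW=(\dot w_t,w)-(\dot w,w_t)$. By~\eqref{EqPerp}, its derivative in $a$, and~\eqref{EqSmall},
\[
  \cW'=-6p\dot p\|w\|^2+(\dot N,w)-(N,\dot w)=-6p\dot p\|w\|^2+o(a)e_*.
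\]
Differentiating the periodicity relation in $a$ gives $\dot w(t+T)=\dot w(t)-T'w_t(t)$, and likewise for $\dot w_t$. Hence
\[
  \cW(t_0+T)-\cW(t_0)=T'\bigl(\|w_t\|^2-(w_{tt},w)\bigr)\big|_{t=t_0}=T'e_*(1+O(a^2)).
\]
If $\langle\cdot\rangle$ denotes the mean over $[t_0,t_0+T]$, we conclude that
\begin{equation}\label{EqTwist}
  -\frac{T'}Te_*(1+O(a^2))=6\bigl\langle p\dot p\|w\|^2\bigr\rangle+o(a)e_*.
\end{equation}
For $m=0$ we have $-T'/T=1/a$, while the right hand side is $O(a)e_*$. Thus $e_*=0$ for small $a$.

For $m>0$ the two sides have the same order, and we need to compare constants. With $\Omega=2\pi/T$, formula~\eqref{EqPeriod} gives
\[
  \Omega^2=m+\frac34a^2+O(a^4),\qquad-\frac{T'}T=\frac{3a}{4m}+O(a^3).
\]
Since $L_0|_\Pi$ commutes with the linear flow, there are constants $\rho>0$ and $\vartheta$ with
\[
  p=\rho a\cos(\Omega t+\vartheta)+o(a),\qquad\dot p=\rho\cos(\Omega t+\vartheta)+o(1).
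\]
The right hand side of~\eqref{EqMean} is $o(a^3)$. The first Fourier coefficient of that equation therefore reads $\frac38a^3(\rho^3-\rho)=o(a^3)$, so $\rho=1$.

Expand $w=\sum_nw_ne^{\ii n\Omega t}$. By~\eqref{EqPerp}, $\|(-\wt\Delta+m-n^2\Omega^2)w_n\|=O(a^2e_*^{1/2})$. As $w_n$ has mean zero, this implies $\|w_n\|=O(a^2e_*^{1/2})$ for $|n|\leq1$. Pairing~\eqref{EqPerp} with $w$ and averaging, we also find
\[
  e_*\geq\langle e\rangle=2\Omega^2\sum_nn^2\|w_n\|^2+O(a^2)e_*.
\]
Consequently,
\begin{align*}
  \bigl\langle\cos^2(\Omega t+\vartheta)\|w\|^2\bigr\rangle
  &\leq\frac12\sum_n\|w_n\|^2+\frac12\sum_n\|w_n\|\,\|w_{n+2}\|\\
  &\leq\frac34\sum_{|n|=2}\|w_n\|^2+\sum_{|n|\geq3}\|w_n\|^2+o(1)e_*\\
  &\leq\frac3{16}\sum_nn^2\|w_n\|^2+o(1)e_*\leq\Bigl(\frac3{32m}+o(1)\Bigr)e_*.
\end{align*}
Now~\eqref{EqTwist} gives $\frac34e_*\leq(\frac9{16}+o(1))e_*$, and again $e_*=0$ for small $a$.

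Thus $\Phi\circ X_a$ is a homogeneous solution. Its minimal period is $T(a)$ because $\Phi$ is injective, and so its amplitude is $a$. Amplitude and phase are smooth coordinates on $\Pi\setminus0$, which gives the regularity of $s$.
\end{proof}

\section{Determination of high frequency triple products}\label{STriple}

Let $V_\lambda$ be the complex eigenspace of $-\Delta$ with eigenvalue $\lambda$, and $P_\lambda$ the orthogonal projection onto it. For a triple $\bl=(\lambda_1,\lambda_2,\lambda_3)$ of eigenvalues, define
\[
  \Gamma_\bl\colon V_{\lambda_1}\otimes V_{\lambda_2}\to V_{\lambda_3},\qquad f_1\otimes f_2\mapsto P_{\lambda_3}(f_1f_2).
\]
Real linear maps are tacitly complexified, and for a complex linear map $B$ we set $\ol Bf=\ol{B\ol f}$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_\HS$. We shall need the polynomial
\begin{equation}\label{EqPoly}
  \cP(\bl)=3\sum_{j\neq l}\lambda_j^2\lambda_l-3\sum_j\lambda_j^3+2\lambda_1\lambda_2\lambda_3,
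\end{equation}
where the first sum has six terms. A compact subset of $\{\bl\in(0,\infty)^3\colon\cP(\bl)\neq0\}$ will be called \emph{admissible}. The aim of this section is:

\begin{prop}\label{PropB}
The manifolds $M$ and $\wt M$ are isospectral, and there is a bounded invertible operator $B\colon L^2(M;\C)\to L^2(\wt M;\C)$ with $BP_\lambda=\wt P_\lambda B$ for all $\lambda$ which has the following property. For every admissible set $\cK$,
\begin{equation}\label{EqB}
  \|\wt\Gamma_\bl(B\otimes B)-\ol B\,\Gamma_\bl\|_\HS\leq o(1)\|\Gamma_\bl\|_\HS\quad\text{as }h\to0,
\end{equation}
uniformly over the triples of eigenvalues with $h\bl\in\cK$.
\end{prop}

We divide the proof as follows.
\begin{enumerate}
\item In~\S\ref{SsFloquet}, we solve the equation linearized about $q_a$, and in~\S\ref{SsLin} we show that $D\Phi$ acts separately on each eigenspace.
\item In~\S\ref{SsInter}, we prove that $D\Phi$ preserves resonant quadratic interactions.
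\item In~\S\ref{SsCoeff}, we show that these interactions are nonzero for admissible triples, and in~\S\ref{SsDistr} that such triples carry nearly all of the mass.
\item In~\S\ref{SsProof}, we combine the information from different amplitudes $a$ into a single operator $B$.
\end{enumerate}

\subsection{Construction of Floquet solutions}\label{SsFloquet}

On $V_\lambda$, the linearization of~\eqref{EqMain} about $q=q_a$ is
\begin{equation}\label{EqLame}
  \psi''+V\psi=0,\qquad V=\lambda+m+3q^2.
\end{equation}
We solve it by Hermite's method \cite[Chapter~XXIII]{WW}. Put
\begin{align*}
  G&=9q^4+(18m-6\lambda)q^2+4\lambda^2-12m\lambda-36E,\\
  W^2&=16\lambda(\lambda^2-3m\lambda-9E)(\lambda^2-2m\lambda-3m^2-12E).
\end{align*}
The function $y=q^2$ satisfies $(y')^2=8Ey-4my^2-2y^3$, so that $y'''=-(4m+6y)y'$ and $(y^2)'''=(24E-32my-30y^2)y'$. Substitution gives $G'''+4VG'+2V'G=0$. It follows that the left hand side of
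\begin{equation}\label{EqHermite}
  2GG''-(G')^2+4VG^2=4W^2
\end{equation}
is constant, and one obtains~\eqref{EqHermite} by evaluating it at a zero of $q$.

Let $\Lambda$ be the set of positive numbers which are eigenvalues on $M$ or on $\wt M$. For $a\leq1$, we have $W^2>0$ for all $\lambda$ above a fixed threshold. For fixed $\lambda>0$, $W^2$ tends to $16\lambda^2(\lambda-3m)^2(\lambda+m)$ as $a\to0$, and it equals $1728\lambda E^2$ if $\lambda=3m$. We can therefore fix a nondegenerate compact interval $I\subset(0,a_*)$ such that $W^2>0$ for all $a\in I$ and $\lambda\in\Lambda$. For such $a$ and $\lambda$ we take $W>0$. By~\eqref{EqHermite}, $G$ has no real zeros, and
\begin{equation}\label{EqPsi}
  \psi_\lambda(t)=\psi_\lambda(a;t)=\Bigl(\frac{G(t)}{G(0)}\Bigr)^{1/2}\exp\Bigl(\ii\int_0^t\frac{W}{|G|}\Bigr)
\end{equation}
and $\ol{\psi_\lambda}$ are independent solutions of~\eqref{EqLame}. We write $\Psi_\lambda=(\psi_\lambda,\psi_\lambda')$. We have
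\begin{equation}\label{EqFloquet}
  \psi_\lambda(t+T/2)=e^{\ii\theta_\lambda(a)}\psi_\lambda(t),\qquad\theta_\lambda(a)=\int_0^{T/2}\frac{W}{|G|}.
\end{equation}
In particular, for fixed $\lambda$ the derivatives of $q_a(t)$ and $\Psi_\lambda(a;t)$ in $a$ are $O(1+|t|)$.

As $\lambda\to\infty$, we have $|\psi_\lambda|=1+O(\lambda^{-1})$ and $\psi_\lambda'/\psi_\lambda=\ii\sqrt\lambda+O(\lambda^{-1/2})$, uniformly for $a\in I$ and $t\in\R$. Thus, for bounded $t$,
\begin{equation}\label{EqAsymp}
  \psi_\lambda(t)=e^{\ii\sqrt\lambda\,t}+O(\lambda^{-1/2}),\qquad\theta_\lambda(a)=\tfrac12T(a)\sqrt\lambda+O(\lambda^{-1/2}).
\end{equation}
It also follows that for any solution of~\eqref{EqLame}, the values of $\lambda|\psi|^2+|\psi'|^2$ at any two times are comparable, uniformly for $a\in I$, $\lambda\in\Lambda$. Summing over the eigenspaces, we see that
\begin{equation}\label{EqStable}
  \text{the linearized flow on $\cH_\perp$ is bounded, uniformly in time and in $a\in I$.}
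\end{equation}

\subsection{Determination of the spectrum}\label{SsLin}

Set $L_a=D\Phi(X_a(0))$. By Proposition~\ref{PropHom}, we have $L_a\Pi=\Pi$.

\begin{lemma}\label{LemmaA}
For $a\in I$ and $\lambda\in\Lambda$, there is an isomorphism $A_\lambda(a)\colon V_\lambda\to\wt V_\lambda$ such that
\begin{equation}\label{EqA}
  L_a\bigl(\Psi_\lambda(0)f\bigr)=\Psi_\lambda(s(a))A_\lambda(a)f,\qquad f\in V_\lambda.
\end{equation}
The $L^2$ operator norms of $A_\lambda(a)^{\pm1}$ are uniformly bounded, and for $a,b\in I$,
\begin{equation}\label{EqACont}
  \bigl\|e^{\ii\sqrt\lambda\,s(a)}A_\lambda(a)-e^{\ii\sqrt\lambda\,s(b)}A_\lambda(b)\bigr\|\leq C\|L_a-L_b\|+C\lambda^{-1/2}.
\end{equation}
In particular, $M$ and $\wt M$ are isospectral.
\end{lemma}
\begin{proof}
Let $D(\lambda,a)$ be the trace of the monodromy matrix of~\eqref{EqLame} over $[0,T(a)]$. It is real analytic on $\R\times(0,\infty)$. For $\lambda=0$, a normalized basis of solutions is $y_1=\pa_aq_a$, $y_2=q_a'/q_a''(0)$, and the monodromy is $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ with $c=-T'(a)q_a''(0)\neq0$. Thus $D(0,a)=2$, and variation of constants gives
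\[
  \pa_\lambda D(0,a)=c\int_0^Ty_2^2\,\dd t\neq0.
\]
Rescaling $q$ and $t$ by $a$ shows that $D$ is an analytic function of $(\lambda/a^2,m/a^2)$ near $(0,0)$. The preceding computation, applied with $m=0$ and $a=1$, therefore yields
\[
  D(\lambda,a)=2+c_0\lambda a^{-2}+O(a^{-4})\quad\text{as }a\to\infty,\qquad c_0\neq0.
\]
By analyticity, for all but countably many $a\in I$ the numbers $D(\lambda,a)$, $\lambda\in\Lambda\cup\{0\}$, are pairwise distinct and different from $-2$.

Fix such an $a$. The points $X_a(0)$ and $X_a(s(a))$ are fixed by the time $T(a)$ maps of the two flows, and $L_a$ intertwines the differentials of these maps. Their eigenspaces with eigenvalue $e^{2\ii\theta_\lambda(a)}$ are exactly $\Psi_\lambda(0)V_\lambda$ and $\Psi_\lambda(s(a))\wt V_\lambda$. This proves~\eqref{EqA} and $\dim V_\lambda=\dim\wt V_\lambda$. The identity~\eqref{EqA} extends to all $a\in I$ by continuity.

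The bounds on $A_\lambda^{\pm1}$ follow from those on $L_a^{\pm1}$, since $\|\Psi_\lambda(t)f\|_\cH$ is comparable to $\lambda^{k/2}\|f\|$. Finally, $\Psi_\lambda(0)f$ equals $(f,\ii\sqrt\lambda f)$, which does not depend on $a$, up to a relative error $O(\lambda^{-1})$. Taking first components in~\eqref{EqA} and using~\eqref{EqAsymp} gives~\eqref{EqACont}.
\end{proof}

\subsection{Nonlinear interactions of Floquet solutions}\label{SsInter}

We cannot differentiate $\Phi$ twice. Instead, we follow waves of size $\eps$ for a time of order $1/\eps$, so that their interaction becomes visible at first order. The next lemma holds on both manifolds.

\begin{lemma}\label{LemmaLong}
Given $C_0$, there is $\sigma_0>0$ with the following property. Let $0<\eps\leq\sigma\leq\sigma_0$, $b\in I$, $r\in\R$, and let $Z_0\in\cH_\perp$ have norm at most $C_0\eps$. Then the solution with data $X_b(r)+Z_0$ exists for $0\leq t\leq\sigma/\eps$ and equals $X_b(r+t)+O(\eps)$ there. With $q=q_b(r+\cdot)$, its part $w=P_\perp u$ satisfies
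\begin{equation}\label{EqLong}
  w_{tt}-\Delta w+(m+3q^2)w=-3qP_\perp(w_0^2)+O_{H^{k-1}}(\sigma\eps^2),
\end{equation}
where $w_0$ is the solution with data $Z_0$ of the equation linearized about $q$. The implicit constants are independent of $\eps,\sigma,b,r,Z_0$.
\end{lemma}
\begin{proof}
Let $C_1$ be the bound in~\eqref{EqStable}. We work on the maximal subinterval $[0,t_*]$ of $[0,\sigma/\eps]$ on which $\|(w,w_t)\|_\cH\leq2C_0C_1\eps$. Since $w$ has mean zero, the total energy is $\vol(M)$ times the oscillator energy of $(p,p')$, up to $O(\eps^2)$. Write $(p,p')=X_{b'}(\vartheta T(b'))$. Conservation of energy gives $b'=b+O(\eps^2)$, and then~\eqref{EqMean} gives $\dd\vartheta/\dd t=T(b)^{-1}+O(\eps^2)$. Hence
\[
  (p,p')=X_b(r+t)+O(\eps^2(1+t))=X_b(r+t)+O(\sigma\eps).
\]
By~\eqref{EqPerp}, the left hand side of~\eqref{EqLong} equals $-3qP_\perp(w^2)+O(\sigma\eps^2)$, which is $O(\eps^2)$. Duhamel's formula and~\eqref{EqStable} now show that $(w,w_t)-(w_0,\pa_tw_0)=O(\sigma\eps)$ in $\cH$. For small $\sigma_0$ this improves the assumed bound, so $t_*=\sigma/\eps$. It also allows us to replace $w^2$ by $w_0^2$.
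\end{proof}

From now on, $\langle F\rangle=\lim_{t\to\infty}t^{-1}\int_0^tF$ denotes the long time mean. By~\eqref{EqFloquet}, it exists for every product of $q_a$ with functions $\psi_\lambda$, $\ol{\psi_\lambda}$, and it is invariant under translations. We abbreviate the subscripts $\lambda_j$ by $j$.

\begin{lemma}\label{LemmaRes}
Let $a$ be an interior point of $I$, and let $\bl\in\Lambda^3$. If $\langle q_a\psi_1\psi_2\psi_3\rangle\neq0$, then
\begin{equation}\label{EqRes}
  \wt\Gamma_\bl\bigl(A_1(a)\otimes A_2(a)\bigr)=\ol{A_3(a)}\,\Gamma_\bl.
\end{equation}
\end{lemma}
\begin{proof}
Write $s=s(a)$. For $f_j\in V_{\lambda_j}$, consider the real linearized solutions
\[
  v=2\operatorname{Re}(\psi_1f_1+\psi_2f_2),\qquad\wt v=2\operatorname{Re}(\psi_1A_1f_1+\psi_2A_2f_2).
\]
Fix a small $\sigma>0$; the symbol $o(\cdot)$ will refer to $\eps\to0$. Let $U$ be the solution with $U(0)=X_a(0)+\eps(v,v_t)(0)$. By Lemma~\ref{LemmaLong}, it stays in $\cU$ for $0\leq t\leq\sigma/\eps$, so $\wt U=\Phi(U)$ is a solution on $\wt M$. By~\eqref{EqA},
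\[
  \wt U(0)=X_b(r)+\eps(\wt v,\wt v_t)(s)+o(\eps),\qquad b=a+o(\eps),\quad r=s+o(\eps),
\]
where $b$ and $r$ are chosen so that the remainder lies in $\wt\cH_\perp$. We apply Lemma~\ref{LemmaLong} to $\wt U$ with these $b,r$. For $0\leq t\leq\sigma/\eps$, the observation after~\eqref{EqFloquet} gives
\begin{equation}\label{EqDrift}
  q_b(r+t)=q_a(s+t)+o(1),\qquad\Psi_j(b;r+t)=\Psi_j(a;s+t)+o(1).
\end{equation}
Together with~\eqref{EqStable}, this shows that $\wt w_0(t)=\eps\wt v(s+t)+o(\eps)$ in $H^k$.

We test the two solutions against the third Floquet solution:
\begin{align*}
  \cW(t)&=P_3\bigl(\psi_3(a;t)w_t-\psi_3'(a;t)w\bigr),\\
  \wt\cW(t)&=\wt P_3\bigl(\psi_3(b;r+t)\wt w_t-\psi_3'(b;r+t)\wt w\bigr).
\end{align*}
The derivative of $\cW$ is $\psi_3P_3$ applied to the right hand side of~\eqref{EqLong}, and similarly for $\wt\cW$. If $t_1$ is the largest multiple of $T(a)$ not exceeding $\sigma/\eps$, then
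\begin{equation}\label{EqIncr}
\begin{split}
  \cW(t_1)-\cW(0)&=-3\sigma\eps\langle q_a\psi_3P_3(v^2)\rangle+O(\sigma^2\eps)+o(\eps),\\
  \wt\cW(t_1)-\wt\cW(0)&=-3\sigma\eps\langle q_a\psi_3\wt P_3(\wt v^2)\rangle+O(\sigma^2\eps)+o(\eps).
\end{split}
\end{equation}

For $t\in\{0,t_1\}$ we have $U(t)=X_a(0)+O(\eps)$, and hence $\wt P_3\wt U(t)=L_aP_3U(t)+o(\eps)$. Write $P_3U(t)=2\operatorname{Re}(\Psi_3(t)f)$ with $f\in V_{\lambda_3}$, $f=O(\eps)$. Since $t$ is a multiple of the period, \eqref{EqA} gives
\[
  L_aP_3U(t)=2\operatorname{Re}\bigl(\Psi_3(s+t)A_3f\bigr).
\]
Let $\omega=\psi_3\ol{\psi_3}'-\psi_3'\ol{\psi_3}$, which is constant. Then $\cW(t)=\omega\ol f$ and, by~\eqref{EqDrift}, $\wt\cW(t)=\omega\ol{A_3f}+o(\eps)$. Thus $\wt\cW(t)=\ol{A_3}\cW(t)+o(\eps)$ at both times. We insert this into~\eqref{EqIncr}, divide by $\sigma\eps$, and let first $\eps\to0$ and then $\sigma\to0$. The result is
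\[
  \langle q_a\psi_3\wt P_3(\wt v^2)\rangle=\ol{A_3}\langle q_a\psi_3P_3(v^2)\rangle.
\]
Upon replacing $f_j$ by $z_jf_j$, $z_j\in\C$, both sides become polynomials in $z_1,z_2,\ol z_1,\ol z_2$. Their coefficients of $z_1z_2$ are $2\langle q_a\psi_1\psi_2\psi_3\rangle$ times the two sides of~\eqref{EqRes}, applied to $f_1\otimes f_2$.
\end{proof}

\subsection{The interaction coefficient}\label{SsCoeff}

The size of the coefficient in Lemma~\ref{LemmaRes} plays no role; we only need to know that it is not zero.

\begin{lemma}\label{LemmaCoeff}
Let $\cK$ be admissible, and let $h>0$ be sufficiently small. Suppose that $a\in I$, $\bl\in\Lambda^3$, $h\bl\in\cK$, and
\begin{equation}\label{EqResCond}
  \theta_1(a)+\theta_2(a)+\theta_3(a)=\pi n\quad\text{for an odd integer }n.
\end{equation}
Then $\langle q_a\psi_1\psi_2\psi_3\rangle\neq0$.
\end{lemma}
\begin{proof}
We have $q(t)=a\operatorname{cn}(t\sqrt{m+a^2})$, with squared modulus $a^2/(2m+2a^2)$. We recall the following from \cite[Chapter~XXII]{WW}. The function $q$ is meromorphic on $\C$ and changes sign under translation by $\tau=T/2$ and by $\ii\tau'$, for some $\tau'>0$. Modulo these translations it has a single pole, at $\ii\tau'/2$. It is odd in $z=t-\ii\tau'/2$, and $q^2=-2z^{-2}+O(1)$. Thus
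\[
  m+3q^2=-6z^{-2}+\sum_{l\geq0}u_lz^{2l},
\]
where each $u_l$ is bounded for $a\in I$.

The exponents of~\eqref{EqLame} at $z=0$ are $-2$ and $3$. A series $z^{-2}\sum_{j\geq0}c_jz^j$ with $c_0=1$ is a solution if
\[
  j(j-5)c_j=-\lambda c_{j-2}-\sum_{l\geq0}u_lc_{j-2-2l}.
\]
This gives $c_1=c_3=0$, so the equation for $j=5$ holds for any value of $c_5$. There are thus no logarithmic terms, and all solutions extend meromorphically to $\C$. Regardless of $c_5$,
\begin{equation}\label{EqFrob}
  c_2=\frac\lambda6+O(1),\qquad c_4=\frac{\lambda^2}{24}+O(\lambda),\qquad c_6=-\frac{\lambda^3}{144}+O(\lambda^2).
\end{equation}
The continuations of $\psi_\lambda$ and $\ol{\psi_\lambda}$ from the real axis have the product $G/G(0)$, which has a pole of order four. Hence $\psi_\lambda$ has a pole of order exactly two, and is a nonzero multiple of a series as above. Moreover, by~\eqref{EqPsi}, $\psi_\lambda'/\psi_\lambda=(G'\pm2\ii W)/(2G)$ has the period $\ii\tau'$. Translation by $\ii\tau'$ therefore multiplies $\psi_\lambda$ by a constant.

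Now put $F=q\psi_1\psi_2\psi_3$. By~\eqref{EqResCond} we have $F(t+\tau)=F(t)$, and $F(t+\ii\tau')=\mu F(t)$ for some $\mu\in\C$. Integration around the rectangle with vertices $\pm\tau/2$, $\pm\tau/2+\ii\tau'$ yields
\[
  (1-\mu)\tau\langle F\rangle=2\pi\ii\operatorname{Res}_{z=0}F.
\]
Up to a nonzero factor, the residue is the coefficient of $z^6$ in the product of the three series $\sum c_jz^j$ and an even series $1+O(z^2)$ coming from $q$. The coefficients $c_5$ do not contribute, as no factor has a linear term. By~\eqref{EqFrob}, this coefficient is
\[
  -\frac1{144}\sum_j\lambda_j^3+\frac1{144}\sum_{j\neq l}\lambda_j^2\lambda_l+\frac{\lambda_1\lambda_2\lambda_3}{216}+O(h^{-2})
  =\frac{\cP(h\bl)+O(h)}{432\,h^3}.
\]
It is nonzero for small $h$, and hence so is $\langle F\rangle$.
\end{proof}

\subsection{Distribution of triple products}\label{SsDistr}

Let $\dist$ be the length distance of the interior of $M$, extended to $M$ by continuity, and let $K_h$ be the kernel of $e^{h\Delta}$. We use the standard facts
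\begin{equation}\label{EqGauss}
  0\leq K_h(x,x')\leq Ch^{-d/2}e^{-c\dist(x,x')^2/h},\qquad\int_MK_h(x,x')\,\dd x'=1,
\end{equation}
for $0<h\leq1$ (see \cite[\S3.2]{Davies} and \cite{CKO}), as well as the interior asymptotics
\begin{equation}\label{EqLocal}
  \lim_{h\to0}h^{d/2}K_h\bigl(x,\exp_x(\sqrt h\,z)\bigr)=(4\pi)^{-d/2}e^{-|z|^2/4},\qquad x\notin\pa M,\ z\in T_xM.
\end{equation}
By~\eqref{EqGauss}, at least half of the mass of $K_h(x,\cdot)$ lies in a ball of radius $C\sqrt h$. The Cauchy--Schwarz inequality then gives the lower bound in
\begin{equation}\label{EqDiag}
  C^{-1}h^{-d/2}\leq K_{2h}(x,x)=\|K_h(x,\cdot)\|^2\leq Ch^{-d/2}.
\end{equation}
In particular, isospectrality implies $d=\wt d$.

The following is a weak form of Wyman's theorem for closed manifolds \cite{Wyman}. We give a proof which allows for a boundary.

\begin{lemma}\label{LemmaTri}
As $h\to0$, the measures
\[
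  \nu_h=h^d\sum_\bl e^{-2h(\lambda_1+\lambda_2)}\|\Gamma_\bl\|_\HS^2\,\delta_{h\bl}
\]
on $[0,\infty)^3$ converge, against bounded continuous functions, to a finite measure $\nu\neq0$ for which $\{\lambda_1\lambda_2\lambda_3\cP(\bl)=0\}$ is a null set.
\end{lemma}
\begin{proof}
Let $\nu$ be the image of the measure $(2\pi)^{-2d}\vol(M)e^{-2|\xi|^2-2|\eta|^2}\dd\xi\,\dd\eta$ on $\R^{2d}$ under the map
\[
  (\xi,\eta)\mapsto(|\xi|^2,|\eta|^2,|\xi+\eta|^2).
\]
The total mass of $\nu_h$, and its Laplace transform at $(\tau_1,\tau_2,\tau_3)\in(0,\infty)^3$, are
\[
  h^d\int_MK_{2h}(x,x)^2\,\dd x,\qquad h^d\iint_{M\times M}K_{(2+\tau_1)h}K_{(2+\tau_2)h}K_{\tau_3h}\,\dd x\,\dd x'.
\]
By~\eqref{EqGauss}, \eqref{EqLocal} and dominated convergence, their limits are obtained by substituting the Euclidean heat kernels. The Fourier transform identifies these limits with the mass and the Laplace transform of $\nu$. The continuity theorem for Laplace transforms now gives the convergence. Finally, the pullback of $\lambda_1\lambda_2\lambda_3\cP$ to $\R^{2d}$ is a nonzero polynomial, because $\cP(1,1,4)=-64$.
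\end{proof}

\subsection{Proof of Proposition~\ref{PropB}}\label{SsProof}

Fix an interior point $a_0$ of $I$, and put $\beta=s'(a_0)/T'(a_0)$. Define $B$ by $B1=1$ and
\[
  B|_{V_\lambda}=e^{\ii\beta T(a_0)\sqrt\lambda}A_\lambda(a_0),\qquad\lambda\in\Lambda.
\]
It is bounded and invertible by Lemma~\ref{LemmaA}.

Let $\cK$ be admissible and $h\bl\in\cK$. Then $\Sigma=\sum_j\sqrt{\lambda_j}$ and each $\sqrt{\lambda_j}$ are comparable to $h^{-1/2}$. Let $n$ be an odd integer with $|n-T(a_0)\Sigma/2\pi|\leq2$; there are at least two consecutive odd integers of this kind. By~\eqref{EqAsymp}, the left hand side of~\eqref{EqResCond} is $\frac12T(a)\Sigma+O(h^{1/2})$. Since $T'<0$, the intermediate value theorem provides, for small $h$, a solution $a$ of~\eqref{EqResCond} with
\[
  a=a_0+O(h^{1/2}),\qquad T(a)\Sigma=2\pi n+o(1).
\]
By Lemmas~\ref{LemmaRes} and~\ref{LemmaCoeff}, the identity~\eqref{EqRes} holds at this $a$. In particular, $\|\wt\Gamma_\bl\|_\HS$ is comparable to $\|\Gamma_\bl\|_\HS$.

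We have $s(a)-s(a_0)=\beta(T(a)-T(a_0))+o(h^{1/2})$. Since $L_a$ is norm continuous in $a$, \eqref{EqACont} gives
\[
  A_j(a)=e^{-\ii\beta T(a)\sqrt{\lambda_j}}B|_{V_{\lambda_j}}+o(1)
\]
in operator norm. Substituting this into~\eqref{EqRes}, we obtain
\begin{equation}\label{EqPhase}
  \|\wt\Gamma_\bl(B\otimes B)-e^{2\pi\ii n\beta}\,\ol B\,\Gamma_\bl\|_\HS\leq o(1)\|\Gamma_\bl\|_\HS,
\end{equation}
uniformly for $h\bl\in\cK$.

It remains to remove the phase. By Lemma~\ref{LemmaTri}, there is an admissible $\cK$ such that for every small $h$ some triple satisfies $h\bl\in\cK$ and $\Gamma_\bl\neq0$. Comparing~\eqref{EqPhase} for this triple and two consecutive odd values of $n$, and letting $h\to0$, we get $e^{4\pi\ii\beta}=1$. Hence $e^{2\pi\ii n\beta}$ is a sign which does not depend on the odd integer $n$. Multiplying $B$ by this sign turns~\eqref{EqPhase} into~\eqref{EqB}.\qed

\section{Reconstruction using heat and wave kernels}\label{SRec}

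The nonlinear equation plays no further role. Theorem~\ref{ThmI} follows from Propositions~\ref{PropHom} and~\ref{PropB} together with:

\begin{prop}\label{PropRec}
If there is an operator $B$ as in Proposition~\ref{PropB}, then $(M,g)$ and $(\wt M,\wt g)$ are isometric.
\end{prop}

Put $Q=e^{h\Delta}$ and $\wt Q=e^{h\wt\Delta}$, so that $BQ=\wt QB$. We identify bounded functions with their multiplication operators. For $h$-dependent operators, we write
\[
  Y\approx Y'\quad\text{if}\quad\|Y-Y'\|_\HS=o(h^{-d/4}).
\]
This relation is preserved by taking adjoints and by composition with uniformly bounded operators. For continuous $\phi$, the kernel of $[Q,\phi]$ is $K_h(x,x')(\phi(x')-\phi(x))$, and so~\eqref{EqGauss} implies
\begin{equation}\label{EqComm}
  Q\phi\approx\phi Q.
\end{equation}

\subsection{Determination of multiplication operators}

Let $b_h(y,x)$, with $y\in\wt M$ and $x\in M$, be the kernel of $\wt QB$. By~\eqref{EqDiag} and the invertibility of $B$, the function
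\[
  \rho_h(y)=\int_M|b_h(y,x)|^2\,\dd x=\|B^*\wt K_h(y,\cdot)\|^2
\]
is comparable to $h^{-d/2}$. For real $\phi\in\cC(M)$, define
\[
  \phi_h(y)=\rho_h(y)^{-1}\int_M\phi(x)|b_h(y,x)|^2\,\dd x.
\]
This is a real function on $\wt M$ with $|\phi_h|\leq\sup|\phi|$.

\begin{lemma}\label{LemmaMult}
With $Y=B\phi B^{-1}$, we have
\[
  \phi_h\wt Q\approx\wt QY\approx Y\wt Q,\qquad\wt Q^2\phi_h\approx Y\wt Q^2.
\]
\end{lemma}
\begin{proof}
Define $R\colon L^2(M)\otimes L^2(M)\to L^2(\wt M)$ by
\[
  R(f\otimes f')=(BQf)(BQf')-\ol B(Qf\cdot Qf').
\]
Then
\[
  \|R\|_\HS^2=\sum_\bl e^{-2h(\lambda_1+\lambda_2)}\|\wt\Gamma_\bl(B\otimes B)-\ol B\,\Gamma_\bl\|_\HS^2.
\]
For admissible $\cK$, the terms with $h\bl\in\cK$ contribute $o(h^{-d})$ by~\eqref{EqB}. The others contribute at most $Ch^{-d}(\nu_h+\wt\nu_h)(\cK^c)$, with $C$ depending only on $\|B\|$. By Lemma~\ref{LemmaTri}, the upper limit of $(\nu_h+\wt\nu_h)(\cK^c)$ can be made arbitrarily small by the choice of $\cK$. Hence $\|R\|_\HS=o(h^{-d/2})$.

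Next, consider the identity
\begin{multline*}
  (BQ\phi f)(BQf')-(BQf)(BQ\phi f')\\
  =R(\phi f\otimes f'-f\otimes\phi f')+\ol B\bigl([Q,\phi]f\cdot Qf'-Qf\cdot[Q,\phi]f'\bigr).
\end{multline*}
As an operator on $f\otimes f'$, the last term has Hilbert--Schmidt norm at most
\[
  2\|B\|\sup_xK_{2h}(x,x)^{1/2}\,\|[Q,\phi]\|_\HS=o(h^{-d/2}).
\]
The left hand side has the kernel $b_h(y,x)b_h(y,x')(\phi(x)-\phi(x'))$. Computing its squared norm, we arrive at
\[
  2\int_{\wt M}\rho_h(y)\int_M|b_h(y,x)|^2|\phi(x)-\phi_h(y)|^2\,\dd x\,\dd y=o(h^{-d}).
\]
In view of the lower bound on $\rho_h$, this says that $\phi_h\wt QB\approx\wt QB\phi$, that is, $\phi_h\wt Q\approx\wt QY$. The relation $\wt QY\approx Y\wt Q$ is~\eqref{EqComm} conjugated by $B$.

It follows that $\phi_h\wt Q^2\approx Y\wt Q^2\approx\wt Q\phi_h\wt Q$. The last operator is self-adjoint, so taking adjoints gives $\wt Q^2\phi_h\approx\wt Q\phi_h\wt Q\approx Y\wt Q^2$.
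\end{proof}

\subsection{A lower bound for the wave kernel}

Put $C_t=\cos(t\sqrt{-\Delta})$. Finite speed of propagation (see e.g.\ \cite{Sikora}) states that
\begin{equation}\label{EqSpeed}
  \phi C_t\phi'=0\quad\text{if }|t|<\dist(\supp\phi,\supp\phi').
\end{equation}
We need a converse at high frequency. For an interior point $y\in\wt M$, let $\ell(y)>0$ be the minimum of $\dist(y,\pa\wt M)$ and the injectivity radius of the ambient closed manifold. If $\wt M$ is closed, $\ell$ is its injectivity radius.

\begin{lemma}\label{LemmaWave}
Suppose that $0<\dist(y_0,y_0')<\min(t_0,\ell(y_0))$. Then there are $c>0$ and open neighborhoods $\cN\ni y_0$, $\cN'\ni y_0'$ such that, for small $h$,
\[
  \int_0^{t_0}|(\wt C_t\wt Q^3)(y,y')|^2\,\dd t\geq ch^{-d/2},\qquad(y,y')\in\cN\times\cN'.
\]
\end{lemma}
\begin{proof}
By~\eqref{EqDiag}, an orthonormal eigenbasis satisfies $\sum_{\lambda_j\leq\lambda}|e_j(y)e_j(y')|\leq C(1+\lambda)^{d/2}$. Hence $S(t)=\wt C_t(y,y')$ is a tempered distribution in $t$, uniformly in $y,y'$. The kernel in the statement is $g_h*S$, where $g_h$ is the Gaussian with Fourier transform $e^{-3h\omega^2}$.

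Let $J$ be a small open interval around $\dist(y_0,y_0')$. Choose a smooth function $\chi$ with compact support in $(0,\min(t_0,\ell(y_0)))$ which equals $1$ near $\ol J$. For $(y,y')$ near $(y_0,y_0')$, finite speed of propagation shows that $\chi S$ is the same as on the ambient manifold. The Hadamard parametrix \cite[\S17.4]{Hormander} therefore gives
\[
  \chi(t)S(t)=\int_\R e^{\ii\omega(t-\dist(y,y'))}\alpha(\omega,y,y')\,\dd\omega,
\]
where $\alpha$ is an elliptic symbol of order $(d-1)/2$, uniformly in $y,y'$. By Plancherel's theorem,
\[
  \|g_h*(\chi S)\|_{L^2(\R)}^2\geq c\int_{|\omega|\geq C}|\omega|^{d-1}e^{-6h\omega^2}\,\dd\omega\geq c'h^{-d/2}.
\]
The singular support of $\chi S$ lies in a fixed compact subset of $J$, so $g_h*(\chi S)$ is bounded in $L^2(\R\setminus J)$. On $J$, we have $g_h*((1-\chi)S)=O(h^\infty)$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{PropRec}}

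Consider the measures
\[
  \gamma_h=\rho_h(y)^{-1}|b_h(y,x)|^2\,\dd y\,\dd x\quad\text{on }\wt M\times M.
\]
Their first marginal is the volume measure of $\wt M$. From now on, we let $h\to0$ along a sequence for which $\gamma_h$ converges weakly to a measure $\gamma$. We claim that
\begin{equation}\label{EqLip}
\begin{gathered}
  (y_0,x_0),(y_0',x_0')\in\supp\gamma,\quad0<\dist(y_0,y_0')<\ell(y_0)\\
  \Longrightarrow\quad\dist(x_0,x_0')\leq\dist(y_0,y_0').
\end{gathered}
\end{equation}
Suppose not, and pick $t_0$ strictly between the two distances. Choose continuous functions $\phi,\phi'\geq0$, positive at $x_0$ and $x_0'$ respectively, whose supports are more than $t_0$ apart. By Lemma~\ref{LemmaMult} and~\eqref{EqSpeed},
\[
  \phi_h\wt C_t\wt Q^3\phi'_h=(\phi_h\wt Q)\wt C_t(\wt Q^2\phi'_h)\approx\wt QB\,\phi C_t\phi'\,B^{-1}\wt Q^2=0,
\]
uniformly for $0\leq t\leq t_0$. We integrate the squared Hilbert--Schmidt norm in $t$ and apply Lemma~\ref{LemmaWave}. This gives
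\[
  \int_\cN\phi_h^2\,\dd y\int_{\cN'}(\phi'_h)^2\,\dd y'\to0.
\]
On the other hand, since $(y_0,x_0)\in\supp\gamma$,
\[
  \liminf_{h\to0}\int_\cN\phi_h\,\dd y\geq\int_{\cN\times M}\phi(x)\,\dd\gamma>0,
\]
and likewise for $\phi'$. This contradicts the Cauchy--Schwarz inequality, and proves~\eqref{EqLip}.

The support of $\gamma$ projects onto $\wt M$. By~\eqref{EqLip} with $y_0'\to y_0$ and the triangle inequality, it has exactly one point $(y_0,F(y_0))$ over each interior point $y_0$. The map $F$ is locally $1$-Lipschitz, and therefore extends to a $1$-Lipschitz map $F\colon\wt M\to M$ for the length distances. Since $\pa\wt M$ has volume zero, $\gamma$ is carried by the graph of $F$. Thus, for real $\phi\in\cC(M)$,
\[
  \int_{\wt M}|\phi_h-\phi\circ F|^2\,\dd y\leq\int|\phi(x)-\phi(F(y))|^2\,\dd\gamma_h\to0.
\]
By~\eqref{EqDiag} and Lemma~\ref{LemmaMult}, we conclude that
\begin{equation}\label{EqF}
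  (\phi\circ F)\wt Q\approx B\phi B^{-1}\wt Q.
\end{equation}

The property~\eqref{EqB} implies $\|\Gamma_\bl\|_\HS\leq C\|\wt\Gamma_\bl\|_\HS$ for the triples in question, and hence it also holds for $B^{-1}$ with the manifolds exchanged. Along a subsequence, we therefore obtain a $1$-Lipschitz map $\wt F\colon M\to\wt M$ satisfying the analogue of~\eqref{EqF}. Applying this analogue to the function $\phi\circ F$, and then using~\eqref{EqF}, we get
\[
  (\phi\circ F\circ\wt F)Q\approx B^{-1}(\phi\circ F)\wt QB\approx\phi Q.
\]
The lower bound in~\eqref{EqDiag} forces $\phi\circ F\circ\wt F=\phi$. As $\phi$ is arbitrary, $F\circ\wt F$ is the identity, and by symmetry so is $\wt F\circ F$.

We have shown that $F$ is a bijection which preserves distances. It maps the interior of $\wt M$ onto the interior of $M$ by invariance of domain, and it is a smooth Riemannian isometry there by the Myers--Steenrod theorem \cite{MyersSteenrod}. This proves Proposition~\ref{PropRec}. Finally, a Riemannian isometry between connected open subsets of $\R^d$ is the restriction of a rigid motion, which gives the last assertion of Theorem~\ref{ThmI}.\qed

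\end{document}
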